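# Optimal rates for polynomial birth–death approximation of locally dependent point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia and Zhang bounded the Barbour–Brown distance between a locally dependent point process and a polynomial birth–death point process by means of a partition of the carrier space. We remove the partition. Under a local moment condition and for small dependence neighbourhoods, the error beyond that of the total count is at most a constant times the *product* of the Chen–Stein error and the optimal matching rate of the space. We also prove a multiscale strengthening of their theorems that needs no extra hypothesis. Matching lower bounds give the exact order of the error, jointly in the sample size and the rarity parameter, for the homogeneous versions of all three of their examples.

## 1. Setting and known results

Let $(\Gamma,d_0)$ be a compact metric space with $d_0\le1$. For a finite signed measure $\sigma$ put
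$$\|\sigma\|=\sup\{\sigma(\phi):\ |\phi|\le1,\ \phi\text{ is 1-Lipschitz}\}.$$
Write $|\xi|$ for the number of points of a configuration $\xi$. Set $d_1(\xi,\eta)=\|\xi-\eta\|/n$ if $|\xi|=|\eta|=n\ge1$, $d_1(0,0)=0$, and $d_1(\xi,\eta)=1$ if $|\xi|\ne|\eta|$. The Barbour–Brown distance [BB] is
$$d_2(\Xi,Y)=\sup\{|Ef(\Xi)-Ef(Y)|:\ f\text{ is 1-Lipschitz for }d_1\}.$$

Throughout, $\Xi$ is a point process with $N=|\Xi|$ and mean measure $\lambda\nu$, where $0<\lambda<\infty$ and $\nu$ is a probability measure. Its reduced Palm processes $\Xi_x$ satisfy
$$E\int u(\Xi-\delta_x,x)\,\Xi(dx)=\lambda\int Eu(\Xi_x,x)\,\nu(dx).$$
The letter $H$ stands for either $\Xi$ or $\Xi_x$, and $\sum_H$ is the sum over both. Conditions involving $x$ are required for $\nu$-almost every $x$. The type-I local dependence of [XZ] is the following condition.

**(LD)** There are sets $A_x\subset B_x$ containing $x$, with $\xi|_{A_x}$ and $\xi|_{B_x}$ measurable in $(x,\xi)$, such that $\Xi_x|_{A_x^c}\overset d=\Xi|_{A_x^c}$ and $H|_{A_x}$ is independent of $H|_{B_x^c}$.

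We measure the strength of the dependence by a number $\varepsilon$.

**(M$_q$)** For constants $K\ge1$ and $0<\varepsilon\le K$,
$$E\,\Xi(B_x)^q\le K,\qquad \sum_H E\big[H(B_x)^q;\ H(A_x)>0\big]\le\varepsilon .$$

A *mixed binomial process* is $\sum_{i\le Z}\delta_{U_i}$, where the $U_i$ are i.i.d. and independent of $Z$. Let $\Xi^*$ be the one with $Z\overset d=N$ and location law $\nu$. A *polynomial birth–death point process* (PBDP) is a mixed binomial process whose count is stationary for birth rates $a+bm$ and death rates $m+\beta m(m-1)$.

**The theorems of Xia and Zhang.** Theorems 3.2 and 3.3 of [XZ] fit a PBDP $Y$ to a process satisfying (LD).

- If $\operatorname{Var}N\ge\lambda$, then $Y$ is the negative binomial process with $\beta=0$, $b=1-\lambda/\operatorname{Var}N$, $a=(1-b)\lambda$ and location law $\nu$.
- If $\operatorname{Var}N<\lambda$, then $b=0$ and the location law is a reweighting of $\nu$. Here they also assume a second-order form of (LD), and that the fitted $\beta$ is nonnegative.

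They prove that, for every finite partition $\mathcal G$ of $\Gamma$,
$$d_2(\Xi,Y)\le 2d_0(\mathcal G)+\mathcal E(\mathcal G),\qquad d_{TV}(N,|Y|)\le\mathcal E(\{\Gamma\}).\tag{1}$$
Here $d_0(\mathcal G)$ is the largest radius of a cell. The term $\mathcal E(\mathcal G)$ is an explicit integral that measures the smoothness of the cell counts (see Section 5). In their homogeneous examples on $[0,1]^d$, cells of side $\delta$ give a bound of order $\delta+\varepsilon(\lambda\delta^d)^{-1/2}$. The best choice of $\delta$ yields $(\varepsilon^2/\lambda)^{1/(d+2)}$.

**Other bounds.** Cong, Xia and Zhang [CXZ] later proved a bound of the form (1) for i.i.d. superpositions. For the examples below, Poisson process approximation [BB, CX] has error $O(\varepsilon)$, with no decay in $\lambda$. One can also couple the counts and then transport both configurations to $\nu$. This gives the classical matching rate [AKT, BL]
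$$\rho_1(\lambda)=\lambda^{-1/2},\qquad \rho_2(\lambda)=\sqrt{\log(e+\lambda)/\lambda},\qquad \rho_d(\lambda)=\lambda^{-1/d}\quad(d\ge3),$$
with no decay in $\varepsilon$. The bound of [XZ08] for the Bernoulli process is the minimum of these last two orders.

To my knowledge, the best available order is therefore
$$\min\{\varepsilon,\ \rho_d(\lambda),\ (\varepsilon^2/\lambda)^{1/(d+2)}\}.$$
We replace it by $\varepsilon\rho_d(\lambda)$ and show that this is optimal.

## 2. New results

Let $\Pi_\mu$ denote a Poisson process with mean measure $\mu$. Call $\psi:[0,\infty)\to[0,\infty)$ a *matching modulus* for $\Gamma$ if it is concave, $\psi(t)/\sqrt t$ is nondecreasing, and
$$E\|\Pi_\mu-\mu\|\le\psi(\mu(\Gamma))\quad\text{for every finite measure }\mu .$$
Every compact $\Gamma$ has a modulus that is $o(t)$. Indeed, if $n(\delta)$ balls of radius $\delta$ cover $\Gamma$, then moving all mass to their centres shows that $\inf_\delta\{2\delta t+\sqrt{n(\delta)t}\}$ is a modulus.

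For every law on $[0,1]^d$, the empirical measure of $n$ independent samples is at expected Kantorovich distance at most $C_d\rho_d(n)$ from that law [BL, Theorem 3]. Put $\psi_d(t)=t\rho_d(t)$. Conditioning on the Poisson count, whose mean absolute deviation is at most $\min(2t,\sqrt t)$, shows that $(C_d+2)\psi_d$ is a modulus for $[0,1]^d$ with $d_0=|x-y|\wedge1$. The case $d=1$ also covers the circle.

**Theorem 1 (product bound).** *Assume (LD), (M$_5$) and $\lambda\ge1$. Suppose that each $B_x$ lies within distance $r$ of $x$, and let $\psi$ be a matching modulus. Then*
$$d_2(\Xi,\Xi^*)\le C\varepsilon\Big(\frac{\psi(\lambda)}\lambda+r\Big),$$
*where $C$ depends only on $K$. Consequently, every PBDP or other mixed binomial process $Y$ with location law $\nu$ satisfies*
$$0\le d_2(\Xi,Y)-d_{TV}(N,|Y|)\le C\varepsilon\Big(\frac{\psi(\lambda)}\lambda+r\Big).\tag{2}$$

No smoothness of cell counts is assumed. On $[0,1]^d$, with neighbourhoods of the natural size $r=O(\lambda^{-1/d})$, the right side of (2) is $O(\varepsilon\rho_d(\lambda))$.

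The next result needs neither (M$_q$) nor small neighbourhoods.

**Theorem 2 (multiscale bound).** *Assume the hypotheses of Theorem 3.2 or 3.3 of [XZ]. Let $Y$ be the PBDP with their count distribution and location law $\nu$. Let $\mathcal G_0=\{\Gamma\},\mathcal G_1,\dots,\mathcal G_L$ be successively finer finite partitions, and let $\delta_l$ be the largest diameter of a cell of $\mathcal G_l$. Then*
$$d_2(\Xi,Y)\le\mathcal E(\mathcal G_0)+\sum_{l=1}^L\delta_{l-1}\,\mathcal E(\mathcal G_l)+\delta_L .$$

Since $\mathcal E(\mathcal G_0)\le\mathcal E(\mathcal G_1)$, the choice $L=1$ gives at most twice the bound in (1). With more levels, each fine-scale error is multiplied by a small diameter. For instance, suppose the dyadic partitions of $[0,1]^d$ satisfy $\mathcal E(\mathcal G_l)=O(\varepsilon\min\{1,(2^{ld}/\lambda)^{1/2}\})$. Letting $L\to\infty$ gives $O(\varepsilon\rho_d(\lambda))$ for $d\ne2$. For $d=2$ it loses a factor $\sqrt{\log(e+\lambda)}$ against Theorem 1.

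**Theorem 3 (general lower bound).** *Assume (LD), (M$_2$) and $\lambda\ge1$. Suppose that for some $c_0>0$ and some 1-Lipschitz $\phi$ with $|\phi|\le1$ and $\nu(\phi)=0$,*
$$|\operatorname{Var}\Xi(\phi)-\lambda\nu(\phi^2)|\ge c_0\varepsilon\lambda .$$
*Then $d_2(\Xi,\Xi^*)\ge c\,\varepsilon\lambda^{-1/2}$, where $c>0$ depends only on $K$ and $c_0$.*

Now consider the three examples of [XZ].

**(a) Bernoulli process.** Let $\Xi=\sum_{i\le n}I_i\delta_{i/n}$ on $[0,1]$, with $I_i$ i.i.d. Bernoulli$(p)$ and $p<1/2$. The fitted PBDP has location law $\nu$ and parameters $b=0$, $a=np(1-p)/(1-2p)$, $\beta=1/((n-1)(1-2p))$.

**(b) Runs.** Let $\Xi=\sum_{i\le n}I_i\cdots I_{i+k-1}\delta_{i/n}$ on the circle, with indices mod $n$, $k\ge2$, $n\ge8k$ and $p\le1/2$.

**(c) Compound Poisson process.** Let $\Xi=\sum_{j\ge1}j\,\Pi_{m_j\nu}$, with independent summands and $\nu$ uniform on $[0,1]^d$. Let $\theta=1-m_1/\lambda>0$ be the proportion of the mean carried by multiple points. Assume $m_1\ge\lambda/K$ and $\sum_{j\ge2}j^3m_j\le K\theta\lambda$.

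**Theorem 4 (exact orders).** *In (a)–(c), assume $\lambda\ge1$ and let $Y$ be the PBDP fitted in [XZ]. Then $d_2(\Xi,Y)$ lies between positive constant multiples of the last column below. So does the infimum of $d_2(\Xi,Y')$ over all mixed binomial processes $Y'$. The constants are absolute in (a), depend only on $k$ in (b), and depend only on $K$ and $d$ in (c).*

| Example | Published upper bounds | Exact order |
|---|---|---|
| (a) | $(p/n)^{1/3}$ [XZ, Cor. 4.2]; $\min\{p,(np)^{-1/2}\}$ [XZ08] | $(p/n)^{1/2}$ |
| (b) | $p^{2/3}(np^k)^{-1/3}$ [XZ, Thm. 4.8] | $p\,(np^k)^{-1/2}$ |
| (c) | $\lambda^{-1/(d+2)}$ [XZ, Rem. 4.6] | $\theta\rho_d(\lambda)$ |

The proof of Theorem 1 starts from the generator method of [BB] and the Palm approach of [CX]. The main new step is Lemma 5, a second integration by parts carried out on signed configurations, which turns the Stein error into a matching cost. Theorem 2 uses chaining over partitions, in the spirit of Dudley [D].

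Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $K$.

## 3. Preliminary reductions

For bounded measurable $u$ write
$$\mathcal D(u)=\lambda\int E\,[u(\Xi_x,x)-u(\Xi,x)]\,\nu(dx).$$

**Lemma 1.** *Assume (LD) and (M$_q$), with $q\in\{2,5\}$. One can couple $\Xi$ with a random point $X$ and point processes $\Xi^+,\Xi^-$ so that:*

- *$X$ has law $\nu$ and is independent of $\Xi$;*
- *$\Xi^\pm=\Xi$ outside $B_X$, and the total variation mass $J^\pm$ of $\Xi^\pm-\Xi$ satisfies $E(J^\pm)^q\le C$;*
- *for all bounded measurable $u$,*
$$\mathcal D(u)=\lambda\varepsilon\,E\,[u(\Xi^+,X)-u(\Xi^-,X)].\tag{3}$$

*Proof.* Let $e_x=\varepsilon-\sum_HP(H(A_x)>0)\ge0$. Define probability laws $P_x^\pm$ by
$$\begin{aligned}
\varepsilon P_x^+&=P(\Xi_x\in\cdot\,,\ \Xi_x(A_x)>0)+P(\Xi|_{A_x^c}\in\cdot\,,\ \Xi(A_x)>0)+e_xP(\Xi\in\cdot),\\
\varepsilon P_x^-&=P(\Xi_x|_{A_x^c}\in\cdot\,,\ \Xi_x(A_x)>0)+P(\Xi\in\cdot\,,\ \Xi(A_x)>0)+e_xP(\Xi\in\cdot).
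\end{aligned}$$
Since $\Xi_x|_{A_x^c}\overset d=\Xi|_{A_x^c}$, we have $\varepsilon(P_x^+-P_x^-)=P(\Xi_x\in\cdot)-P(\Xi\in\cdot)$.

By the independence in (LD), the restriction to $B_x^c$ has under $P_x^\pm$ the law of $\Xi|_{B_x^c}$. By (M$_q$), the number of points in $B_x$ has $q$-th moment at most $1+K$ under $P_x^\pm$.

Take $X\sim\nu$ independent of $\Xi$. Given $X=x$ and $\Xi$, sample $\Xi^\pm$ from $P_x^\pm$ conditioned to equal $\Xi$ on $B_x^c$. Then (3) holds, and $J^\pm\le\Xi(B_X)+\Xi^\pm(B_X)$. ∎

Say that $F$ has *level constants* $L_n$ if $|F(\xi)-F(\eta)|\le L_n\|\xi-\eta\|$ whenever $|\xi|=|\eta|=n\geq1$. For a probability kernel $Q$ on $\Gamma$, let $Q\xi$ be obtained by moving each point $x$ of $\xi$ independently according to $Q(x,\cdot)$.

**Lemma 2.** *Let $\Xi$ be any point process with mean measure $\lambda\nu$. Let $Q_0,Q_1$ be kernels with $\nu Q_0=\nu Q_1$ and $\|Q_1(x,\cdot)-Q_0(x,\cdot)\|\le\delta$ for all $x$. If $F$ is bounded and has bounded level constants $L_n$, then*
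$$EF(Q_1\Xi)-EF(Q_0\Xi)=\mathcal D(u)\quad\text{for some }u\text{ with }|u(\eta,x)|\le\delta L_{|\eta|+1}.$$
*If both kernels are constant on the cells of a partition, then $u$ depends on $\eta$ only through its cell counts.*

*Proof.* Put $Q_t=(1-t)Q_0+tQ_1$ and
$$u(\eta,x)=\int_0^1\!\int EF(Q_t\eta+\delta_y)\,(Q_1-Q_0)(x,dy)\,dt .$$
The bound on $u$ and the last assertion are immediate. Differentiating the polynomial $t\mapsto EF(Q_t\xi)$ gives
$$EF(Q_1\xi)-EF(Q_0\xi)=\int u(\xi-\delta_x,x)\,\xi(dx).$$
Apply the Palm formula, and note that $\int u(\eta,x)\,\nu(dx)=0$ because $\nu Q_0=\nu Q_1$. ∎

Define
$$\mathcal W=\sup\{|EF(\Xi)-EF(\Xi^*)|:\ F\text{ bounded, with all level constants }1\}.$$
By truncation, functions of at most linear growth may also be used. Adding a function of $|\xi|$ to $F$ does not change the difference.

**Lemma 3.** *Assume (LD), (M$_2$) and $\lambda\ge1$. For every $L\ge4$,*
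$$d_2(\Xi,\Xi^*)\le\frac{2\mathcal W}\lambda+\frac{C\varepsilon}{\sqrt\lambda},\qquad \mathcal W\le2L\lambda\,d_2(\Xi,\Xi^*)+\frac{C\varepsilon}{L^2}.\tag{4}$$

*Proof.* Since (3) is an identity between finite measures, it gives
$$EN^{j+1}\le\lambda E(N+1)^j+\lambda\varepsilon E(N+J^++1)^j .$$
Taking $j=1$ and then $j=2$ shows that $EN^3<\infty$. For $g$ of at most quadratic growth, (3) then gives
$$E(N-\lambda)g(N)=\lambda E[g(N+1)-g(N)]+\lambda\varepsilon E[g(|\Xi^+|+1)-g(|\Xi^-|+1)].$$
The choice $g(n)=n-\lambda$ yields $\operatorname{Var}N\le C\lambda$. The choice $g(n)=(n-\lambda)|n-\lambda|$ satisfies $|g(n+j)-g(n)|\le2|j||n-\lambda|+j^2$, so Cauchy–Schwarz yields $E|N-\lambda|^3\le C\lambda^{3/2}$. Since $E(J^\pm)^2\le C$, Markov's inequality gives
$$P(|\Xi^\pm|+1<\lambda/2)\le C\lambda^{-3/2},\qquad P(|\Xi^\pm|+1>L\lambda)\le \frac C{L^2\lambda}.\tag{5}$$

Suppose a bounded $F$ has level constants $1\{n\in S\}$. Apply Lemma 2 with $Q_1(x,\cdot)=\delta_x$ and $Q_0(x,\cdot)=\nu$, and then (3):
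$$|EF(\Xi)-EF(\Xi^*)|\le\lambda\varepsilon\sum_\pm P(|\Xi^\pm|+1\in S).\tag{6}$$

Let $f$ be 1-Lipschitz for $d_1$. Then $f1\{|\xi|\ge\lambda/2\}$ has level constants $2/\lambda$, and (5) and (6) control $f1\{|\xi|<\lambda/2\}$. This proves the first inequality.

For the second, let $F$ have level constants 1. Fix $x_0\in\Gamma$ and subtract $F(|\xi|\delta_{x_0})$, so that $|F(\xi)|\le|\xi|$. Then $F1\{|\xi|\le L\lambda\}$ is $2L\lambda$-Lipschitz for $d_1$, and (5) and (6) control the remainder. ∎

## 4. Proof of Theorem 1

Replacing $\psi(t)$ by $\min\{\psi(t),2t\}$, which is again a modulus, we may assume $\psi(t)\le2t$. The mean absolute deviation of a Poisson$(1)$ variable is $2/e$, so $\psi(1)\ge2/e$. Hence
$$\sqrt\lambda\le2\psi(\lambda),\qquad \psi(st)\le\sqrt s\,\psi(t)\ \ (0\le s\le1),\qquad\psi(n)\le\psi(\lambda)+2|n-\lambda|.\tag{7}$$
Let $\xi^{[s]}$ be obtained by deleting each point of $\xi$ independently with probability $s$. Let $\Pi_s=\Pi_{s\lambda\nu}$ be independent of everything else.

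**Lemma 4.** *If $q:\Gamma\to[0,\alpha]$ is measurable, then $E\|q\cdot(\Pi_\mu-\mu)\|\le\alpha\,\psi(\mu(q)/\alpha)$. Also, $E\|\xi-\xi^{[s]}-s\xi\|\le\psi(s|\xi|)$.*

*Proof.* Keep each point $x$ of $\Pi_\mu$ with probability $q(x)/\alpha$. The result is a Poisson process with mean measure $q\mu/\alpha$, and its conditional mean given $\Pi_\mu$ is $q\Pi_\mu/\alpha$. Jensen's inequality gives the first bound.

If $Z$ is Poisson$(s)$ and $I$ is the indicator of an event of probability $s$ containing $\{Z\ge1\}$, then $E[Z\mid I]=I$. Using this independently at each point of $\xi$ represents $\xi-\xi^{[s]}$ as a conditional mean of $\Pi_{s\xi}$. Apply Jensen's inequality again. ∎

### 4.1. A second integration by parts

Let $\mathcal S$ be the set of *signed configurations*, that is, differences of two configurations.

**Lemma 5.** *Let $g:\mathcal S\times\Gamma\to[-1,1]$ satisfy*
$$|g(\sigma,x)-g(\sigma',x')|\le2\|\sigma-\sigma'\|+d_0(x,x')\quad\text{whenever }\sigma(\Gamma)=\sigma'(\Gamma).$$
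*Put $w(\xi,x)=\int_0^1Eg(\xi^{[s]}+\Pi_s,x)\,ds$. Then $|\mathcal D(w)|\le C\varepsilon(\psi(\lambda)+\lambda r)$.*

*Proof.* Let $(\Xi',J)$ be either of the pairs $(\Xi^\pm,J^\pm)$. By (3), it suffices to prove
$$|E[w(\Xi',X)-w(\Xi,X)]|\le C(\psi(\lambda)/\lambda+r).\tag{8}$$

Fix $s\in(0,1)$. Thin $\Xi$ and $\Xi'$ with the same coins on their common points, and call the results $\eta$ and $\eta+D$. Then $\eta$ is independent of $X$. The signed configuration $D$ is supported in $B_X$ and has total variation mass at most $J$. With $k=D(\Gamma)$, we have $\|D-k\delta_X\|\le rJ$. So replacing $D$ by $k\delta_X$ changes $Eg(\eta+D+\Pi_s,X)$ by at most $2rEJ$.

For $j\in\mathbb Z$ put $G_j(\sigma,x)=g(\sigma+j\delta_x,x)$. As a function of $x$, it is bounded by 1 and $(2|j|+1)$-Lipschitz. Moreover $G_{j+1}(\sigma,x)=G_j(\sigma+\delta_x,x)$. Let $\Omega_j=\{k>j\}$ for $j\ge0$, and $\Omega_j=\{k\le j\}$ for $j<0$. Then
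$$G_k-G_0=\sum_{j\ge0}1_{\Omega_j}(G_{j+1}-G_j)-\sum_{j<0}1_{\Omega_j}(G_{j+1}-G_j).$$

Put $q_j(\eta,x)=P(\Omega_j\mid\eta,X=x)$. By independence and the Mecke formula for $\Pi_s$,
$$\begin{aligned}
E\big[1_{\Omega_j}(G_{j+1}-G_j)(\eta+\Pi_s,X)\big]
&=E\int q_j(\eta,x)\big[G_j(\eta+\Pi_s+\delta_x,x)-G_j(\eta+\Pi_s,x)\big]\nu(dx)\\
&=\frac1{s\lambda}E\int G_j(\eta+\Pi_s,x)\,q_j(\eta,x)\,(\Pi_s-s\lambda\nu)(dx).
\end{aligned}$$
The absolute value is at most $(2|j|+1)(s\lambda)^{-1}E\|q_j(\eta,\cdot)(\Pi_s-s\lambda\nu)\|$.

Suppose $q_j\le\alpha_j$ for a constant $\alpha_j$. Apply Lemma 4 conditionally on $\eta$, then the concavity of $\psi$, then (7). The last quantity is at most
$$\frac{2|j|+1}{s\lambda}\,\alpha_j\,\psi\Big(\frac{s\lambda P(\Omega_j)}{\alpha_j}\Big)\le(2|j|+1)\sqrt{\frac{\alpha_jP(\Omega_j)}s}\ \frac{\psi(\lambda)}\lambda.\tag{9}$$
Take $\alpha_j=1$. For $m\ge1$, both $\Omega_{m-1}$ and $\Omega_{-m}$ are contained in $\{J\ge m\}$. Summing over $j$ and integrating over $s$ bounds the left side of (8) by
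$$2rEJ+8\,\frac{\psi(\lambda)}\lambda\sum_{m\ge1}m\sqrt{P(J\ge m)}.$$
The series is at most $C$ because $EJ^5\le C$. ∎

**Remark.** This series is the only place where (M$_2$) does not suffice. If each of $J^\pm$ is independent of $(\Xi,X)$, we may take $\alpha_{m-1}=\alpha_{-m}=P(J\ge m)$ in (9). The series then becomes $\sum_m mP(J\ge m)\le EJ^2$. In that case Theorem 1 holds under (M$_2$).

For $F$ with bounded increments, define
$$h(\xi,x)=\int_0^1E\big[F(\xi^{[s]}+\Pi_s+\delta_x)-F(\xi^{[s]}+\Pi_s)\big]\,ds .$$
Differentiating $s\mapsto EF(\xi^{[s]}+\Pi_s)$ and integrating over $[0,1]$ gives the Stein equation of [BB]:
$$F(\xi)-EF(\Pi_1)=\int h(\xi-\delta_x,x)\,\xi(dx)-\lambda\int h(\xi,x)\,\nu(dx).\tag{10}$$
Hence $EF(\Xi)-EF(\Pi_1)=\mathcal D(h)$.

As a first application, take $F(\sigma)=\|\sigma-\lambda\nu\|$. Lemma 5 applies to $g(\sigma,x)=F(\sigma+\delta_x)-F(\sigma)$. So the function
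$$T(\xi)=\|\xi-\lambda\nu\|+\psi(\lambda)$$
satisfies
$$ET(\Xi)\le C(\psi(\lambda)+\lambda r).\tag{11}$$

### 4.2. Changing the number of points

Now let $F$ be bounded, with level constants 1. Let $\Sigma_n$ consist of $n$ independent points with law $\nu$. Subtracting a function of $|\xi|$, assume that $EF(\Sigma_n)=0$ for all $n\ge0$. Then $EF(\Xi^*)=EF(\Pi_1)=0$.

Extend $F$ to each set $\{\sigma\in\mathcal S:\sigma(\Gamma)=n\}$, $n\ge0$, by McShane's formula
$$F(\sigma)=\inf_{|\xi|=n}\{F(\xi)+\|\sigma-\xi\|\},$$
and set $F(\sigma)=0$ if $\sigma(\Gamma)<0$. The extension is 1-Lipschitz at each fixed total mass. Therefore
$$g(\sigma,x)=F(\sigma+\delta_x)-\int F(\sigma+\delta_y)\,\nu(dy)$$
satisfies the hypotheses of Lemma 5. With the corresponding $w$,
$$h(\xi,x)=w(\xi,x)+v(\xi),\qquad\text{where } v(\xi)=\int h(\xi,y)\,\nu(dy).$$

It remains to control $v$. As in [BX] and [XZ], we use the Stein equation itself to bound a second difference without losing a logarithm.

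**Lemma 6.** *For all configurations $\xi$ and all $y\in\Gamma$, $|v(\xi+\delta_y)-v(\xi)|\le CT(\xi)/\lambda$.*

*Proof.* Write $n=|\xi|$ and $T=T(\xi)$. We have $|n-\lambda|\le T$. By (7), each of $1$, $\sqrt\lambda$ and $\psi(n)$ is at most $2T$. We begin with three estimates.

First, couple $\Sigma_n$ and $\Pi_1$ through one i.i.d. sequence of points. This gives
$$|F(\xi)|\le E\|\xi-\Sigma_n\|\le\|\xi-\lambda\nu\|+\psi(\lambda)+|n-\lambda|+\sqrt\lambda\le CT .$$

Second, each point of $\xi$ is deleted with probability $s$, and $\int g(\sigma,x)\,\nu(dx)=0$. Hence
$$\int w(\xi-\delta_x,x)\,\xi(dx)=\int_0^1\frac1s\,E\int g(\xi^{[s]}+\Pi_s,x)\,(\xi-\xi^{[s]}-s\lambda\nu)(dx)\,ds .$$
By Lemma 4 and (7), its absolute value is at most
$$\|\xi-\lambda\nu\|+\int_0^1\frac{\psi(sn)}s\,ds\le T+2\psi(n)\le CT .$$

Third, the Mecke formula gives
$$v(\xi)=\int_0^1E\Big[F(\xi^{[s]}+\Pi_s)\Big(\frac{|\Pi_s|}{s\lambda}-1\Big)\Big]ds .$$
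So moving one point of a configuration changes $v$ by at most $\int_0^1(s\lambda)^{-1/2}ds=2/\sqrt\lambda$.

Insert these three estimates into (10), and use $n/\sqrt\lambda\le\sqrt\lambda+|n-\lambda|\le CT$. For every configuration $\xi$ and every point $z$ of $\xi$, we obtain
$$\big|\lambda v(\xi)-|\xi|\,v(\xi-\delta_z)\big|\le CT(\xi).\tag{12}$$
For the empty configuration, (10) gives $v(0)=0$.

Choose configurations $0=\xi_0\le\xi_1\le\cdots$ with $|\xi_m|=m$, $\xi_n=\xi$ and $\xi_{n+1}=\xi+\delta_y$. Put $v_m=v(\xi_m)$ and $\varphi_m=\lambda v_m-mv_{m-1}$, with $\varphi_0=0$. Since $T(\xi_m)\le T+|m-n|$, (12) gives
$$|\varphi_m|\le C(T+|m-\lambda|).$$
Let $\pi_m$ be the Poisson$(\lambda)$ probabilities. As $v$ is bounded, telescoping gives
$$\lambda\pi_nv_n=\sum_{m\le n}\pi_m\varphi_m=-\sum_{m>n}\pi_m\varphi_m .$$
Let $I=\{m\le n\}$ if $n+1\le\lambda$, and $I=\{m>n\}$ otherwise. Put $t=|n+1-\lambda|\le CT$. For $m\in I$ we have $t\le|m-\lambda|$, and $\sum_{m\in I}\pi_m|m-\lambda|=\lambda\pi_n$. Consequently
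$$t|v_n|\le\frac C{\lambda\pi_n}\sum_{m\in I}\pi_m|m-\lambda|\,(T+t)\le CT .$$
The lemma follows from $\lambda(v_{n+1}-v_n)=\varphi_{n+1}+(n+1-\lambda)v_n$. ∎

### 4.3. Conclusion

We have $EF(\Xi)=\mathcal D(w)+\mathcal D(v)$, and Lemma 5 bounds $\mathcal D(w)$. Adding the points of $H|_{A_x}$ one at a time, Lemma 6 gives
$$\lambda|v(H)-v(H|_{A_x^c})|\le C\,H(A_x)\big(T(H|_{B_x^c})+H(B_x)\big).$$
By (LD), $H(A_x)$ is independent of $H|_{B_x^c}$, and
$$ET(H|_{B_x^c})=ET(\Xi|_{B_x^c})\le ET(\Xi)+K .$$
Also, $Ev(H|_{A_x^c})$ is the same for both choices of $H$. So (M$_2$) and (11) give $|\mathcal D(v)|\le C\varepsilon(\psi(\lambda)+\lambda r)$.

Thus $\mathcal W\le C\varepsilon(\psi(\lambda)+\lambda r)$. The bound on $d_2(\Xi,\Xi^*)$ follows from (4) and (7). Finally, (2) follows from $d_2(\Xi^*,Y)=d_{TV}(N,|Y|)\le d_2(\Xi,Y)$. ∎

## 5. Proof of Theorem 2

For a finite partition $\mathcal G$, let $V(\mathcal G)$ be the supremum of $|\mathcal D(u)|$ over measurable $u$ that satisfy $|u(\eta,x)|\le1/(|\eta|+1)$ and depend on $\eta$ only through its cell counts. We first show that *every* point process with mean measure $\lambda\nu$ satisfies
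$$d_2(\Xi,\Xi^*)\le\delta_L+\sum_{l=1}^L\delta_{l-1}V(\mathcal G_l).\tag{13}$$

For $x\in G\in\mathcal G_l$, let $Q_l(x,\cdot)=\nu(\cdot\mid G)$. If $\nu(G)=0$, use any fixed probability measure on $G$. Then
$$\nu Q_l=\nu,\qquad\|Q_l(x,\cdot)-Q_{l-1}(x,\cdot)\|\le\delta_{l-1},\qquad Q_0\Xi\overset d=\Xi^*,\qquad d_1(\Xi,Q_L\Xi)\le\delta_L .$$
Lemma 2 with level constants $1/n$ gives $d_2(Q_l\Xi,Q_{l-1}\Xi)\le\delta_{l-1}V(\mathcal G_l)$. Summing proves (13).

By (13) and the count bound in (1), it remains to show that $V(\mathcal G)\le\mathcal E(\mathcal G)$. We recall the relevant definitions from [XZ, Section 3].

Let $\kappa_x(H)$ be the largest total variation distance, conditionally on $H|_{B_x}$, between the vector of cell counts of $H|_{B_x^c}$ and that vector with one coordinate increased by 1. For a free parameter $\omega>0$, put
$$R_x(H)=4P\big(H(B_x^c)+1\le a/\omega\ \big|\ H|_{B_x}\big)+\frac{4\omega+10}a\,\kappa_x(H).$$
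Define $\bar R_x(H)$ in the same way without conditioning. In both theorems of [XZ], $\mathcal E(\mathcal G)$ is a sum of nonnegative terms, and their terms $\epsilon_{1,x}(H)$ alone give
$$\mathcal E(\mathcal G)\ge\lambda\int\sum_HE\big[R_x(H)H(A_x)H(B_x\setminus A_x)+\bar R_x(H)H(A_x)\big]\nu(dx).\tag{14}$$

Let $u$ be as in the definition of $V(\mathcal G)$. Fix $x$, and split $u(\eta,x)$ according to whether $|\eta|+1>a/\omega$. One part is bounded by $\omega/a$, and the other by $1\{|\eta|+1\le a/\omega\}$. Hence, for any configuration $\zeta$ and point $y$ determined by $H|_{B_x}$,
$$\Big|E\big[u(H|_{B_x^c}+\zeta+\delta_y,x)-u(H|_{B_x^c}+\zeta,x)\ \big|\ H|_{B_x}\big]\Big|\le R_x(H)/2 .$$
If $\zeta$ and $y$ are determined by $H|_{A_x}$ and we condition only on $H|_{A_x}$, then independence gives the same bound with $\bar R_x(H)$.

On the event $\{H(A_x)>0\}$, pass one point at a time along the path
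$$H\ \to\ H|_{B_x^c}+H|_{A_x}\ \to\ H|_{B_x^c}\ \to\ H|_{A_x^c}.$$
Using $R_x$ on the first and third steps and $\bar R_x$ on the second, we get
$$|E[u(H,x)-u(H|_{A_x^c},x)]|\le E\big[R_x(H)H(A_x)H(B_x\setminus A_x)+\bar R_x(H)H(A_x)\big].$$
Since $\Xi_x|_{A_x^c}\overset d=\Xi|_{A_x^c}$, (14) gives $|\mathcal D(u)|\le\mathcal E(\mathcal G)$. ∎

## 6. Proof of Theorem 3

For bounded complex functions define the bilinear form
$$\gamma(\zeta,\chi)=\operatorname{Cov}(\Xi(\zeta),\Xi(\chi))-\lambda\nu(\zeta\chi)=\lambda\int\zeta(x)\,E[\Xi_x(\chi1_{A_x})-\Xi(\chi1_{A_x})]\,\nu(dx).$$
The second equality uses the Palm formula and (LD). Thus $|\gamma(\zeta,\chi)|\le\lambda\varepsilon\|\zeta\|_\infty\|\chi\|_\infty$.

Suppose $|1+\zeta|\le1$ and $|\zeta|\le\tau\le\lambda^{-1/2}$. For $s\in[0,1]$ put $p_s(\xi)=\prod_{x\in\xi}(1+s\zeta(x))$ and $M(s)=Ep_s(\Xi)$. All factors have modulus at most 1, so
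$$p_s(H)-p_s(H|_{A_x^c})=s\,p_s(H|_{B_x^c})\,H(\zeta1_{A_x})+O\big(\tau^2H(A_x)H(B_x)\big).$$
The two random factors in the main term are independent, and $Ep_s(H|_{B_x^c})=M(s)+O(\tau)$. Therefore
$$M'(s)=\lambda\int\zeta(x)\,Ep_s(\Xi_x)\,\nu(dx)=\big(\lambda\nu(\zeta)+s\gamma(\zeta,\zeta)\big)M(s)+O(\lambda\varepsilon\tau^3).$$
We have $\operatorname{Re}\nu(\zeta)\le0$ and $|\gamma(\zeta,\zeta)|\le K$. Solving this linear equation gives
$$M(1)=\exp\{\lambda\nu(\zeta)+\gamma(\zeta,\zeta)/2\}+O(\lambda\varepsilon\tau^3).\tag{15}$$

For $0<t\le1$, take $\zeta=e^{it\phi/\sqrt\lambda}-1$ and $\tau=t/\sqrt\lambda$. The constant $z=\nu(\zeta)$ satisfies $|1+z|\le1$ and $|z|\le t^2/(2\lambda)$. Moreover,
$$Ee^{it\Xi^*(\phi)/\sqrt\lambda}=E(1+z)^N,\qquad \gamma(\zeta,\zeta)=-\frac{t^2}\lambda\gamma(\phi,\phi)+O(\varepsilon t^3),\qquad\gamma(z,z)=O(\varepsilon t^4).$$
Apply (15) to $\zeta$ and to $z$, and subtract:
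$$Ee^{it\Xi(\phi)/\sqrt\lambda}-Ee^{it\Xi^*(\phi)/\sqrt\lambda}=-\frac{t^2}{2\lambda}\gamma(\phi,\phi)+O(\varepsilon t^3).$$

The function $F(\xi)=(\sqrt\lambda/t)\cos(t\xi(\phi)/\sqrt\lambda)$ has level constants 1. Hence $\mathcal W\ge\varepsilon\sqrt\lambda\,(c_0t/2-Ct^2)$. Choose $t$ small, and then choose $L$ large in the second inequality of (4). Both choices depend only on $K$ and $c_0$. ∎

## 7. Proof of Theorem 4

In this section constants may depend on the parameters listed in Theorem 4.

### 7.1. The hypotheses

In (a), take $A_x=B_x=\{x\}$. Then (LD) and (M$_5$) hold with $\varepsilon=p$, $K=1$ and $r=0$.

In (b), let $A_{i/n}$ and $B_{i/n}$ consist of the sites whose indices are within cyclic distance $k-1$ and $2k-2$ of $i$, respectively. The Palm process is obtained by setting $I_i=\dots=I_{i+k-1}=1$ and removing the point $i/n$. Condition (LD) holds because the relevant restrictions use disjoint sets of trials.

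The event $\Xi_x(A_x)>0$ forces $I_{i-1}=1$ or $I_{i+k}=1$. Also $P(\Xi(A_x)>0)\le(2k-1)p^k$ and $H(B_x)\le4k$. So (M$_5$) holds with $K=(2k+1)(4k)^5$ and $\varepsilon=Kp$. We may take $r=2k/n\le2k/\sqrt\lambda$.

In (c), take $A_x=B_x=\{x\}$ and $r=0$. Here $\Xi(B_x)=0$ almost surely, and $\Xi_x=\Xi+(S-1)\delta_x$ with $S$ independent of $\Xi$ and $P(S=j)=jm_j/\lambda$. So (LD) and (M$_2$) hold with $\varepsilon=E(S-1)^2\in[\theta,K\theta]$. In Lemma 1, $J^-=0$ and $J^+$ is independent of $(\Xi,X)$. Theorem 1 therefore applies, by the Remark after Lemma 5.

### 7.2. Upper bounds

By (2), it suffices to show that $d_{TV}(N,|Y|)\le C\varepsilon/\sqrt\lambda$. Count estimates of this kind are known [BX, XZ], and we include short proofs.

We use the following fact from [BX, Section 2]. For $a>0$, $0\le b<1$, $\beta\ge0$ and $A\subset\mathbb Z_+$, the equation
$$(a+bm)G(m)-\big(m+\beta m(m-1)\big)G(m-1)=1_A(m)-P(|Y|\in A)\tag{16}$$
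has a solution with $|\Delta G|\le1/a$ on $\mathbb Z_+$, where $\Delta G(m)=G(m+1)-G(m)$. We also use the standard bound $d_{TV}(Z,Z+1)\le C(1+\operatorname{Var}Z)^{-1/2}$ for binomial or Poisson $Z$.

In (a), let $Z$ be Binomial$(n-2,p)$. The expectation of the left side of (16) at $m=N$ is
$$\frac{np}{1-2p}\,E\big[(1-p)(1+p\Delta)^2-(1-2p)(1+p\Delta)-p(1+\Delta)\big]G(Z)=ap^2E\Delta^2G(Z).$$
Its absolute value is at most $2p^2d_{TV}(Z,Z+1)\le Cp^2/\sqrt\lambda$.

In (b) and (c) we have $\operatorname{Var}N\ge\lambda$. This is clear in (c), and in (b) it follows from $\operatorname{Var}N-\lambda\ge n(2p^{k+1}-3p^{2k})$. Thus $\beta=0$. Since $\operatorname{Var}N-\lambda=\gamma(1,1)\le\lambda\varepsilon$, we have $b\le\varepsilon$ and $a\ge\lambda/(1+K)$. The expectation of the left side of (16) is
$$\lambda\int\Big\{bE\Delta G(|\Xi_x|)-(1-b)E[G(|\Xi_x|)-G(N)]\Big\}\nu(dx).\tag{17}$$

Let $\kappa$ be a uniform bound on the total variation distance between $H(B_x^c)$ and $H(B_x^c)+1$, conditionally on $H|_{B_x}$. Conditioning on $H|_{B_x}$, and using $\Xi_x(B_x^c)\overset d=\Xi(B_x^c)$, shows that both $E\Delta G(H(B_x^c))$ and $E\Delta G(|\Xi_x|)$ equal $E\Delta G(N)+O(\kappa/a)$.

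Next write $G(|H|)-G(H(A_x^c))$ as a sum of $H(A_x)$ values of $\Delta G$. Conditionally on $H|_{B_x}$, each can be replaced by $\Delta G(H(B_x^c))$ at a cost of at most $2\kappa H(B_x)/a$. Independence then gives
$$E[G(|H|)-G(H(A_x^c))]=EH(A_x)\,E\Delta G(N)+O(\varepsilon\kappa/a).$$
So (17) equals
$$\{b\lambda-(1-b)(\operatorname{Var}N-\lambda)\}E\Delta G(N)+O(\varepsilon\kappa)=O(\varepsilon\kappa),$$
since the term in braces vanishes. It remains to check that $\kappa\le C/\sqrt\lambda$.

In (c), this follows from the independent Poisson$(m_1)$ component of the count.

In (b), choose $m=\lfloor(n-5k)/(k+1)\rfloor$ disjoint blocks of $k+1$ consecutive trials, avoiding the trials that determine $H|_{B_x}$. Call a block *good* if its first trial is 0 and its last $k-1$ trials are 1. The number $Z$ of good blocks is Binomial$(m,(1-p)p^{k-1})$. Given all trials except the second trial of each good block, $H(B_x^c)$ is a constant plus a Binomial$(Z,p)$ variable. Hence
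$$\kappa\le Cp^{-1/2}\Big(E\frac1{1+Z}\Big)^{1/2}\le \frac C{\sqrt{(m+1)p^k}}\le\frac C{\sqrt\lambda}.$$
This proves the upper bounds.

### 7.3. Lower bounds

**Lemma 7.** *If $E[\Xi\mid N]=N\nu$, then $d_2(\Xi,\Xi^*)\le3\,d_2(\Xi,Y')$ for every mixed binomial process $Y'$.*

*Proof.* Let $\mu$ be the location law of $Y'$. For 1-Lipschitz $\phi$, put $f(\xi)=\xi(\phi)/|\xi|-\mu(\phi)$ and $f(0)=0$. Then $f$ is 1-Lipschitz for $d_1$, $Ef(Y')=0$, and $Ef(\Xi)=P(N\ge1)(\nu(\phi)-\mu(\phi))$. Hence $P(N\ge1)\|\nu-\mu\|\le d_2(\Xi,Y')$. It follows that
$$d_2(\Xi^*,Y')\le P(N\ge1)\|\nu-\mu\|+d_{TV}(N,|Y'|)\le2\,d_2(\Xi,Y').$$
Now use the triangle inequality. ∎

By symmetry, all three examples satisfy the hypothesis of Lemma 7. So it suffices to bound $d_2(\Xi,\Xi^*)$ from below.

**Dimension one.** Take $\phi(x)=\cos(2\pi x)/(2\pi)$, so that $\nu(\phi)=0$ and $\nu(\phi^2)=1/(8\pi^2)$. The quantity $8\pi^2\gamma(\phi,\phi)$ equals $-p\lambda$ in (a), and it equals $\sum_jj(j-1)m_j\ge\theta\lambda$ in (c). In (b) it equals
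$$n\Big\{-p^{2k}+2\sum_{j=1}^{k-1}(p^{k+j}-p^{2k})\cos\frac{2\pi j}n\Big\}\ge\frac{p\lambda}4 .$$
Here we used that all the cosines are positive, that the first exceeds $3/4$, and that $p^{2k}\le p^{k+1}/2$. Theorem 3 gives the claimed lower bounds.

**Example (c) with $d\ge2$.** Put $\alpha(t)=E\|\Pi_{t\nu}-t\nu\|$. Then
$$c\,\psi_d(t)\le\alpha(t)\le C\psi_d(t)\qquad(t\ge1).\tag{18}$$
The upper bound was shown in Section 2. For the lower bound, we have $E\|\Sigma_n-n\nu\|\ge c\psi_d(n)$. This is the Ajtai–Komlós–Tusnády theorem for $d=2$ [AKT, BL]. For $d\ge3$ it holds because $n$ balls of radius $cn^{-1/d}$ cover at most half of the cube. Now use $\|\xi-|\xi|\nu\|\le2\|\xi-t\nu\|$ and condition on the Poisson count.

We amplify the effect of the clusters. Write $\Xi=\Pi+\Theta$, where $\Pi=\Pi_{m_1\nu}$ and $\Theta$ consists of the multiple points. Then $\Xi^*\overset d=\Pi+\Theta^*$, with independent summands. Let $S_M$ and $S_M^*$ be sums of $M$ independent copies of $\Theta$ and of $\Theta^*$, and put $t=M\theta\lambda$. Replacing the copies one at a time, conditionally on the other copies, gives
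$$E\|\Pi+S_M-(m_1+t)\nu\|-E\|\Pi+S_M^*-(m_1+t)\nu\|\le M\mathcal W.\tag{19}$$

The process $S_M^*$ is mixed binomial, and its count has mean $t$ and variance at most $Kt$. Coupling it with $\Pi_{t\nu}$ through one sequence of points gives
$$E\|S_M^*-t\nu\|\le\alpha(t)+C\sqrt t .$$

To construct $S_M$, give each point of $\Pi_{t\nu/2}$ an independent multiplicity, equal to $j\ge2$ with probability $2Mm_j/t$ and to 0 otherwise. These probabilities sum to at most 1, and the mean multiplicity is 2. Jensen's inequality gives
$$E\|S_M-t\nu\|\ge2\alpha(t/2).$$
So (19) implies
$$2\alpha(t/2)-\alpha(t)\le M\mathcal W+2\alpha(m_1)+C\sqrt t.\tag{20}$$

For $\Lambda\ge1$, put $M_0=\lceil\Lambda/\theta\rceil$ and $t_0=M_0\theta\lambda\ge\Lambda\lambda$. Apply (20) with $M=2^jM_0$, divide by $2^j$, and sum over $1\le j\le\ell$. The left side telescopes:
$$\alpha(t_0)-2^{-\ell}\alpha(2^\ell t_0)\le\ell M_0\mathcal W+C\psi_d(\lambda)+C\sqrt{t_0}.$$
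As $\ell\to\infty$, the ratio $2^{-\ell}\psi_d(2^\ell t)/\psi_d(t)$ tends to 0 uniformly in $t\ge1$. By (18), we can fix $\ell=\ell(d)$ so that the left side is at least $c'\psi_d(t_0)$. Moreover,
$$\psi_d(\lambda)+\sqrt{t_0}\le\Big(\Lambda^{-1/2}+\frac{\sqrt\Lambda}{\psi_d(\Lambda)}\Big)\psi_d(t_0).$$
The bracket tends to 0 as $\Lambda\to\infty$, because $d\ge2$. Fixing $\Lambda=\Lambda(K,d)$ large therefore gives $\ell M_0\mathcal W\ge c'\psi_d(t_0)/2$. Since $M_0\le2\Lambda/\theta$ and $t_0\ge\lambda$, we get $\mathcal W\ge c''\theta\psi_d(\lambda)$.

Finally, $\varepsilon\le K\theta$ and $\psi_d(\lambda)\ge1$. The second inequality of (4), with $L$ a large constant, yields $d_2(\Xi,\Xi^*)\ge c\,\theta\rho_d(\lambda)$. This completes the proof of Theorem 4. ∎
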